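\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}

\title{The defect of orthogonality of the discrete Hankel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Hankel transform of order $\nu$, introduced by Fisk Johnson in
1987, is a symmetric matrix $T$ built from the zeros $j_1<\dots<j_N$ of
$J_\nu$. It is used as its own inverse, because $T^2$ is found numerically
to be very close to the identity. We prove this asymptotic orthogonality in
operator norm and determine the size of the defect: as $N\to\infty$,
uniformly in $\nu\geq-\frac12$,
\[
\|T^2-I\|=\Big(\frac14+o(1)\Big)\,
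\frac{|\nu^2-\frac14|}{(j_N^2-\nu^2+\frac14)^{3/2}}\;.
\]
For a fixed order this is asymptotic to $|\nu^2-\frac14|/(4\pi^3N^3)$, and
the supremum over all orders is asymptotic to $1/(12\pi N)$. The entries of
$T^2-I$ and the determinant of $T$ are also evaluated asymptotically. The
defect is written as a contour integral of quotients of Bessel functions, and
the constant $\frac14$ comes from an inequality of Hilbert's type. An
elementary inequality for the Langevin function is proven in an appendix.
\end{abstract}

\begin{footnotesize}
\begin{quote}
keywords: Discrete Hankel transform; Zeros of Bessel functions; Hilbert's
inequality.
\end{quote}
\end{footnotesize}

\begin{small}
\tableofcontents
\end{small}

\setlength{\parskip}{6pt}

\section{Introduction (the relation of Fisk Johnson)}

The Hankel transform $f\mapsto\int_0^\infty J_\nu(xy)f(y)\,y\,dy$ is a
unitary involution of $L^2(0,\infty;x\,dx)$. Our subject is the extent to
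which its usual finite model shares this property.

Let $\nu\geq-\frac12$, let $j_1<j_2<\dots$ be the positive zeros of
$J=J_\nu$, let $N\geq2$ and put $S=j_N$. If a function is regarded as
supported in $[0,1]$ and its transform as supported in $[0,S]$, then the
truncated Fourier-Bessel series relates the (suitably weighted) samples of the
two through the matrix
\begin{equation}\label{eq:T}
T_{mk}=\frac{2\,J(j_mj_k/S)}{S\,|J'(j_m)|\,|J'(j_k)|}
\qquad(1\leq m,k\leq N-1).
\end{equation}
This is the discrete Hankel transform of Fisk Johnson \cite{johnson}. It is
also known as the discrete Bessel transform \cite{lemoine} and as the
quasi-discrete Hankel transform \cite{yu,guizar}. For $\nu=\frac12$ and
$\nu=-\frac12$ it is a discrete sine or cosine transform, and $T^2=I$. For
other orders the relation $T^2=I$ is not exact, but it is surprisingly
accurate: for $\nu=0$ and $N=2$ the single entry of $T$ is already
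$0.99998\dots$

A good deal rests on this relation. It is the basis of the operational rules
of Baddour and Chouinard \cite{baddourchouinard}, and it is relied upon in
spectral methods in cylindrical geometry \cite{ronen,zhou}. The discrete
Fourier transform in polar coordinates \cite{baddour} needs it for all orders
up to the angular resolution, so that $\nu$ has to be allowed to grow with
$N$. The justification offered has been numerical, together with the limit
$N\to\infty$ of a fixed entry of $T^2$, in which a Riemann sum tends to the
orthogonality integral of the Fourier-Bessel system. That limit gives no
information on the norm: there are only as many nodes as functions, and the
last functions oscillate at the scale of the mesh. Exact quadrature formulas
at the zeros of $J_\nu$ are known \cite{frappier,grozev}, and Ogata
\cite{ogata} has analyzed their error for analytic integrands, but they use
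all the zeros, while here the whole question lies in the truncation. The error
analyses of \cite{townsend,beckman} concern the fast evaluation of such sums
and not their inversion. We know of no earlier proof that $\|T^2-I\|\to0$ for
an order other than $\pm\frac12$.

We shall see that the answer depends on a single quantity:
\begin{equation}\label{eq:eps}
\eps=\frac{\lambda}{\kappa^3}\;,\qquad\text{where}\quad
\lambda=\nu^2-\frac14\;,\quad\kappa=\sqrt{S^2-\lambda}\;.
\end{equation}
The main result (Theorem \ref{thm:main}) is that the matrix $E=T^2-I$ has
operator norm $(\frac14+o(1))|\eps|$, with no restriction on the size of $\nu$
relative to $N$. The entries of $E$ are described in Theorem
\ref{thm:entries}, and the consequences for a fixed order, for the worst
order, and for the determinant (the test of orthogonality used in
\cite{yu,guizar}) are gathered in Theorem \ref{thm:cor}. The results are
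asymptotic. We give no explicit threshold for $N$ and no rate for the $o(1)$.

The tools are classical. Summation over the zeros of $J_\nu$ by residues
belongs to the theory of Fourier-Bessel series \cite[Ch.~18]{watson} and is
used in \cite{ogata}. The changes of variable of section \ref{sec:path} are of
Liouville-Green type \cite{olver}. In sections \ref{sec:kernel} and
\ref{sec:norm} we employ Jacobi's factorization of a quadratic form, the
Schur test, and the Mellin analysis of homogeneous kernels
\cite[Ch.~9]{hlp}. Standard facts on Bessel functions are taken from
\cite{watson,olver}.

Throughout, $c$ and $C$ are positive absolute constants which may change from
line to line. The symbols $O$ and $o$ are uniform in $\nu\geq-\frac12$, and
$o$ refers to $N\to\infty$ unless another limit is indicated. From section
\ref{sec:path} on, $N$ exceeds an absolute constant and $\lambda\neq0$.

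\section{A contour integral for the defect}

Let $H=J_\nu+iY_\nu$ be the first Hankel function. We fix $m,n\leq N-1$ and
put $F(z)=z\,J(j_mz/S)\,J(j_nz/S)$. The Fourier-Bessel orthogonality relation
is $\int_0^SF\,dz=\frac12S^2J'(j_m)^2\delta_{mn}$, so that
\begin{equation}\label{eq:sumint}
E_{mn}=\frac{2}{S^2|J'(j_m)J'(j_n)|}
\left(\sum_{k<N}\frac{2F(j_k)}{j_kJ'(j_k)^2}-\int_0^SF(z)\,dz\right).
\end{equation}
The function $FH/J$ is analytic in the open first quadrant, since $J$ has only
real zeros. It is integrable at $0$ and regular at $S$, and its real part on
the positive axis is $F$. As $Y_\nu(j_k)=-2/(\pi j_kJ'(j_k))$, its residue at
$j_k$ is $-2iF(j_k)/(\pi j_kJ'(j_k)^2)$. Hence the bracket in
\eqref{eq:sumint} is the real part of the integral of $FH/J$ from $S$ to $0$
along a path passing above the poles.

On the positive imaginary axis the form $(FH/J)\,dz$ is purely imaginary,
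because $J(it)=e^{i\pi\nu/2}I_\nu(t)$ and
$H(it)=\frac2{\pi i}e^{-i\pi\nu/2}K_\nu(t)$. And $FH/J$ decreases
exponentially in the sector $\frac\pi8\leq\arg z\leq\frac\pi2$, because
$j_m+j_n<2S$. So the end of the path may be moved from $0$ to infinity without
changing the real part. Let us introduce the quotients
\begin{equation}\label{eq:Rm}
R_m(z)=\frac{S\,J'(S)}{j_mJ'(j_m)}\;\frac{J(j_mz/S)}{J(z)}\;,
\qquad R_m(S)=1 .
\end{equation}
As $J'(j_m)$ has the sign $(-1)^m$, we have obtained:

\begin{proposition}\label{prop:contour}
For any path going from $S$ to infinity through the open first quadrant, with
$\arg z\to\frac\pi4$,
\begin{equation}\label{eq:contour}
E_{mn}=(-1)^{m+n}\frac{2j_mj_n}{S^4J'(S)^2}\;
\Re\int_S^\infty R_m(z)R_n(z)\,zJ(z)H(z)\,dz\;.
\end{equation}
\end{proposition}

\section{The zeros of $J_\nu$, uniformly in the order}

The function $\sqrt zJ(z)$ satisfies $u''+p^2u=0$ with
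$p(z)=\sqrt{1-\lambda/z^2}$. We recall that $j_1\geq\frac\pi2$ and
$j_1^2>|\lambda|$. We define, for $1\leq m\leq N$:
\begin{equation}\label{eq:notations}
a_m=\frac{\sqrt{j_m^2-\lambda}}\kappa\;,\qquad
\alpha_m=1-a_m\;,\qquad D_m=1-a_m^2\;,\qquad
\mu_m=\frac{\pi j_m^2}{\kappa^3}\;,
\end{equation}
so that $0<a_1<\dots<a_N=1$. We also put
\begin{equation}
p_0=p(S)=\frac\kappa S\;,\qquad\gamma=\frac\lambda{S^2}=1-p_0^2\;,\qquad
\Omega=\frac{\kappa^3}{S^2}\;,\qquad h=\frac\pi\Omega\;.
\end{equation}
Then $|\gamma|<1$ and $\eps=\gamma/\Omega$.

\begin{lemma}\label{lem:zeros}
One has $cN\leq\Omega\leq CN$, and for $m\leq N-1$:
\begin{equation}\label{eq:cells}
\int_{a_m}^{a_{m+1}}a^2\,da\geq\frac{\mu_m}2\;,\qquad\qquad
\int_{a_m}^{a_{m+1}}a^2\,da=\mu_m\big(1+O(\tfrac1m)\big)\quad\text{if }m\geq2 .
\end{equation}
Furthermore $D_m\geq c/\Omega$, the measures $\sum_{m<N}\mu_m\delta_{a_m}$
converge weakly to $a^2da$ on $[0,1]$, and
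\begin{equation}\label{eq:edge}
\mu_{N-k}=h\big(1+O(\alpha_{N-k})\big),\qquad
\alpha_{N-k}=kh\big(1+O(\alpha_{N-k})\big)\qquad
\text{if }\alpha_{N-k}\leq\tfrac12 .
\end{equation}
\end{lemma}

By Sturm's theorem $j_{m+1}-j_m$ lies between $\pi/\max p$ and $\pi/\min p$,
the extrema being taken on $[j_m,j_{m+1}]$. If $\lambda\geq0$ the function $p$
is concave and increasing, and if $\lambda<0$ one has
$1\leq p^2\leq1+\pi^{-2}$ for $z\geq j_1$. In both cases
$\int_{j_m}^{j_{m+1}}p\,dz\geq\frac\pi2$.

Let $\Omega_m=j_m\,p(j_m)^3$, so that $\Omega_N=\Omega$. The derivative of
$zp^3$ is $p\,(3-2p^2)$, which lies between $\frac34p$ and $3p$. Hence
$\Omega_m\geq cm$ for $m\geq2$. Also $\Omega_m\leq Cm$. For $\lambda\leq0$
this follows from $j_m\leq m\pi$. For $\lambda>0$, let $z_0<j_m$ be the point
where $zp^3=\frac12\Omega_m$. Then $p(z_0)^3\geq\frac12p(j_m)^3$ and
$\frac12\Omega_m\leq3p(j_m)(j_m-z_0)$, so $p(z_0)(j_m-z_0)\geq\Omega_m/8$, and
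Sturm's theorem gives $m\geq\Omega_m/(8\pi)-1$.

From $(p^2)'=2\lambda/z^3$ and the bound on $j_{m+1}-j_m$ it follows that, for
$m\geq2$, both $z$ and $p$ vary on $[j_m,j_{m+1}]$ by a factor
$1+O(1/\Omega_m)$. Since
\[
\int_{a_m}^{a_{m+1}}a^2\,da=\kappa^{-3}\int_{j_m}^{j_{m+1}}z^2p\,dz\;,
\]
we obtain \eqref{eq:cells}. In particular
$D_{N-1}\geq\mu_{N-1}\geq c/\Omega$. The weak convergence follows from
\eqref{eq:cells}, $\mu_m\leq h$, and $a_m^3\leq\Omega_m/\Omega\leq Cm/N$. This
last inequality also shows that $m\geq cN$ when $a_m\geq\frac12$. Finally
$\mu_m=h(1-p_0^2D_m)$ and $\alpha_m\geq c/N$, so \eqref{eq:cells} gives
$a_{m+1}-a_m=h(1+O(\alpha_m))$ when $a_m\geq\frac12$. Summation gives
\eqref{eq:edge}.

\section{Quotients of Bessel functions along a complex path}
\label{sec:path}

We choose the path of Proposition \ref{prop:contour} as follows:
\begin{equation}
z=\sqrt{\kappa^2w^2+\lambda}\;,\qquad w=1+\frac{iy}\Omega\;,\qquad
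y=\omega x\;,\qquad\omega=e^{-i\pi/4}\;,\quad0\leq x<\infty\;.
\end{equation}
We call the set of these $y$ \emph{the ray}. From now on a prime denotes the
derivative with respect to $y$, except on $J$ and $H$. Let
\begin{equation}\label{eq:rho}
\rho(y)=\frac{p_0^2}{p(z)^2}=1-\gamma+\frac\gamma{w^2}\;,
\qquad\text{so that}\qquad\frac{dz}{dy}=\frac i{p_0\sqrt\rho}\;.
\end{equation}
We have $\rho'=-2i\eps w^{-3}$ and $\rho''=O(|\eps|/\Omega)$, hence
$|\rho-1|\leq2|\eps|x$. If $\gamma>0$, then $\rho$ is a convex combination of
$1$ and $w^{-2}$, with $-\frac\pi2\leq\arg w^{-2}\leq0$. If $\gamma<0$, then
$\rho=1+O(N^{-2})$. In both cases, on the ray:
\begin{equation}\label{eq:rhobounds}
\frac1{2|w|^2}\leq|\rho|\leq2\;,\qquad
\Re\frac\omega\rho\geq0.7\,\max\Big(1,\frac1{|\rho|}\Big).
\end{equation}
In particular $\xi(y)=\int_0^ydy/\rho$ satisfies
$\Re\,d\xi\geq0.7\max(|d\xi|,dx)$.

For $0\leq a\leq1$ let $D_a=1-a^2$ and let $u_a$ be the solution of
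\begin{equation}\label{eq:ode}
\sqrt\rho\,(\sqrt\rho\,u')'=\Big(\frac1\rho-D_a\Big)u\;,
\qquad u(0)=0,\quad u'(0)=1 .
\end{equation}
As $1-j_m^2/S^2=p_0^2D_m$, the function $u_{a_m}$ is a multiple of
$\sqrt z\,J(j_mz/S)$. So $R_a=u_a/u_1$ coincides for $a=a_m$ with the function
\eqref{eq:Rm}.

Let us construct the decreasing solution for $a=1$. The function
$v=\rho^{1/4}\exp(-\int_0^yq\,d\xi)$ satisfies the differential equation
exactly when
\[
\rho q'=q^2-1+\eta\;,\qquad
\eta=\tfrac14\rho\rho''-\tfrac1{16}\rho'^2=O(|\eps|/\Omega).
\]
Writing $q=1+\delta$, we solve
$\delta(y)=-\int_y^\infty e^{-2(\xi(t)-\xi(y))}(\delta^2+\eta)(t)\,d\xi(t)$ by
contraction in the supremum norm on the ray. This gives a solution
$q=1+O(|\eps|/\Omega)$. The corresponding $v$ decreases exponentially, so it
is a multiple of $\sqrt z\,H(z)$. The Wronskian $\sqrt\rho\,(u_1'v-u_1v')$ is
equal to $1$, and therefore $g=u_1v/\sqrt\rho$ satisfies $\rho g'=1-2qg$,
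$g(0)=0$. Thus $g(y)=\int_0^y\exp(-2\int_t^yq\,d\xi)\,d\xi(t)$ and
\begin{equation}\label{eq:g}
g=\tfrac12(1-e^{-2\xi})+O\Big(\frac{|\eps|}\Omega\min(1,x)\Big).
\end{equation}
Let $g_0=\frac12(1-e^{-2y})$, whose modulus on the ray is comparable to
$\min(1,x)$. As $|\xi-y|\leq2|\eps|x^2|w|^2$, and as $\xi$ and $y$ have real
parts at least $0.7\,x$, we also have
\begin{equation}\label{eq:gg0}
g=g_0\big(1+O(|\eps|)\big)\qquad\text{on the whole ray.}
\end{equation}

We can now rewrite \eqref{eq:contour}. Comparing the Wronskian above with
$z(J'H-JH')=-2i/\pi$ gives $zJH\,dz=\frac{2i}{\pi p_0^2}\,g\,dy$. And
$p_0\Re q(0)=\Im(H'/H)(S)=\frac\pi2SJ'(S)^2$. Hence, the integral being taken
along the ray:
\begin{equation}\label{eq:EI}
E_{mn}=-(-1)^{m+n}\,\frac{2\sqrt{\mu_m\mu_n}}{\pi\,\Re q(0)}\;
\Im\,\cI(a_m,a_n)\;,\qquad\cI(a,b)=\int_0^\infty R_aR_b\,g\,dy\;.
\end{equation}
From \eqref{eq:ode} we have $(\sqrt\rho\,u_1^2R_a')'=-D_au_1^2R_a/\sqrt\rho$.
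Multiplying by $v/u_1$, whose derivative is $-1/(\sqrt\rho\,u_1^2)$, we get
the equation on which everything will be based:
\begin{equation}\label{eq:R}
(\rho gR_a')'+R_a'+D_a\,gR_a=0\;,\qquad R_a(0)=1 .
\end{equation}
If $\rho$ is replaced by $1$ and $g$ by $g_0$, the solution is
\begin{equation}
r_a(y)=\frac{\varphi_a(y)}{\sinh y}\;,\qquad
\varphi_a(y)=\frac{\sinh ay}a\qquad(\varphi_0(y)=y).
\end{equation}
The point of the next lemma is that $R_a$ stays within $O(|\eps|)$ of $r_a$
along the whole ray, even when $\gamma$ is not small and $u_a$ is far from
$\varphi_a$.

\begin{lemma}\label{lem:R}
Let $0\leq a\leq a_{N-1}$ and $D=D_a$. On the ray:
\begin{subequations}
\begin{align}
|r_a|&\leq Ce^{-cDx}\;,&|r_a'|&\leq CD\,e^{-cDx}\;,\label{eq:flat}\\
|R_a-r_a|&\leq C|\eps|e^{-cDx}\;,&
|R_a'-r_a'|&\leq C|\eps|D\,e^{-cDx}\;.\label{eq:close}
\end{align}
\end{subequations}
The bounds \eqref{eq:flat}, with $x=|y|$, hold in the whole sector
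$-\frac\pi4\leq\arg y\leq0$.
\end{lemma}

We drop the index $a$. In the sector, $|\sinh y|$ is comparable to
$\min(1,|y|)e^{\Re y}$. This gives the bound on $r$ (one treats
$a\geq\frac12$ and $a\leq\frac12$ separately). The bound on $r'$ follows from
\begin{equation}\label{eq:rprime}
r'(y)=-D\int_0^yr(t)\,\frac{\sinh^2t}{\sinh^2y}\,dt\;,
\end{equation}
since the quotient is $O(e^{-|y-t|})$. The integral of this quotient alone is
$g_0(y)+O(e^{-x})$. So, replacing $r(t)$ by $r(y)$ in \eqref{eq:rprime} and
putting $X=-g_0r'$, we find
\begin{equation}\label{eq:X}
X'=r'+Dg_0r=O\big(D^2e^{-cDx}+De^{-x}\big).
\end{equation}

Now let $V=-\rho gR'$ and $W=R-V$. Equation \eqref{eq:R} becomes
\begin{equation}\label{eq:system}
W'+Dg\,(W+V)=0\;,\qquad V'+\frac V{\rho g}-Dg\,(W+V)=0\;.
\end{equation}
For any solution of this system, $Q=|W|^2+|V|^2$ satisfies
\begin{equation}\label{eq:energy}
\frac{dQ}{dx}=-2D\,\Re\big(\omega g\,(W+V)\overline{(W-V)}\big)
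-2\,\Re\Big(\frac\omega{\rho g}\Big)|V|^2 .
\end{equation}
If $g$ were equal to $\frac12$, then by \eqref{eq:rhobounds} the right side
would be at most
\[
-\frac D{\sqrt2}\big(|W|^2-|V|^2-2|W||V|\big)-2.8\,|V|^2
\leq-\frac D{2\sqrt2}|W|^2-0.6\,|V|^2 .
\]
So by \eqref{eq:gg0} there is an absolute $x_0$ such that
$dQ/dx\leq-\frac14DQ$ and $\Re(\omega/(\rho g))\geq1$ for $x\geq x_0$. For
$x\leq x_0$ we have $\rho g=g_0(1+O(|\eps|))$, and
\[
\Re\frac\omega{g_0}=\frac1{\sqrt2}
\Big(1+\frac{\sinh\sqrt2x+\sin\sqrt2x}{\cosh\sqrt2x-\cos\sqrt2x}\Big)
\geq\max\Big(\frac1{\sqrt2},\frac c{|g_0|}\Big).
\]
Hence $\Re(\omega/(\rho g))\geq\frac12$ on the whole ray, and $dQ/dx\leq CQ$
for $x\leq x_0$. It follows that the propagator of \eqref{eq:system} from
$x_1>0$ to $x_2\geq x_1$ has norm at most $Ce^{-D(x_2-x_1)/8}$.

We compare $(W,V)$ with $(r-\rho X,\rho X)$. Both pairs tend to $(1,0)$ at the
origin. When the second is substituted in the left sides of \eqref{eq:system},
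the results are
\[
f_1=(1-\rho)X'-\rho'X+D(g-g_0)r\;,\qquad f_2=-f_1+(1-g_0/g)\,r'\;.
\]
By \eqref{eq:gg0}, \eqref{eq:flat} and \eqref{eq:X}, both are
$O(|\eps|De^{-cDx})$. Variation of constants gives the first bound in
\eqref{eq:close}. Next, $Z=V-\rho X$ satisfies
$Z'+Z/(\rho g)=Dg(R-r)-f_2$, and $\Re(\omega/(\rho g))\geq\frac12$ gives
$|Z|\leq C|\eps|D\min(1,x)e^{-cDx}$. Finally
\[
R'-r'=-\frac Z{\rho g}+\Big(\frac{g_0}g-1\Big)r'\;,
\]
and $|\rho|^{-1}\leq2|w|^2\leq C(1+Dx)^2$ because $D\geq c/\Omega$. This
factor is absorbed by the exponential, and the lemma is proven.

\section{The entries of the defect}

We now evaluate $\Im\,\cI(a,b)$ for $a,b\leq a_{N-1}$. There are two cases,
according to the size of $\Delta=D_a+D_b$.

We begin with the case $\Delta\to0$. Here $\cI$ has size $1/\Delta$, and its
leading part must be removed exactly. We multiply \eqref{eq:R} by $R_b$,
integrate by parts, and add the same identity with $a$ and $b$ exchanged. As
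$g(0)=0$, the result is
\begin{equation}\label{eq:green}
\Delta\,\cI(a,b)=1+2\int_0^\infty\rho\,g\,R_a'R_b'\,dy\;.
\end{equation}
By \eqref{eq:gg0} and Lemma \ref{lem:R}, replacing $gR_a'R_b'$ by
$g_0r_a'r_b'$ changes the integral by $O(|\eps|D_aD_b/\Delta)$. The new
integrand is analytic and exponentially decreasing in the sector
$-\frac\pi4\leq\arg y\leq0$. We rotate the ray onto the real axis, where the
only factor which is not real is $\rho$. Thus
\[
\Delta\,\Im\,\cI(a,b)=-4\eps\int_0^\infty
\frac{y\,g_0\,r_a'r_b'}{(1+y^2/\Omega^2)^2}\,dy
+O\Big(\frac{|\eps|D_aD_b}\Delta\Big).
\]
We put $y=2t/\Delta$. For fixed $t>0$ and $\Delta\to0$ we have
$r_ar_b\to e^{-t}$, and then \eqref{eq:X} shows that
$g_0r_a'r_b'/(D_aD_b)\to\frac18e^{-t}$. The convergence is dominated, by
\eqref{eq:flat}. So, as $\Delta\to0$:
\begin{equation}\label{eq:corner}
-\frac{\Im\,\cI(a,b)}\eps=\frac{2D_aD_b}{\Delta^3}
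\Big(\vartheta\big(\tfrac12\Omega\Delta\big)+o(1)\Big),\qquad
\vartheta(x)=\int_0^\infty\frac{t\,e^{-t}\,dt}{(1+t^2/x^2)^2}\;.
\end{equation}
The function $\vartheta$ increases from $0$ to $1$.

In the second case $\Delta$ stays bounded below. Then
$(R_aR_bg-r_ar_bg_0)/\eps$ is dominated by a fixed decreasing exponential, and
we only need its behavior at a fixed point $y\neq0$ of the ray. In the
following formulas $\simeq$ means equality up to $O(|\eps|/\Omega)$, with a
constant depending only on $y$. Let $s=\int_0^ydy/\sqrt\rho$. Then
\[
s\simeq y+\tfrac{i\eps}2y^2\;,\qquad\rho^{-1}\simeq1+2i\eps s\;,\qquad
\xi\simeq s+\tfrac{i\eps}2s^2\;,
\]
and \eqref{eq:ode} reads $d^2u/ds^2\simeq(a^2+2i\eps s)u$. Let us define
\begin{equation}
G_a(y)=\int_0^yt\,\varphi_a(t)\,dt=\frac{ay\cosh ay-\sinh ay}{a^3}\;.
\end{equation}
One checks that $(yG_a)''-a^2yG_a=4y\varphi_a$. Hence
$u_a\simeq\varphi_a(s)+\frac{i\eps}2sG_a(s)$, and in particular
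$u_1\simeq\rho^{1/4}\sinh\xi$. With \eqref{eq:g} this gives
\[
\frac{g\sqrt\rho}{u_1^2}\simeq\coth\xi-1
\simeq\coth s-1-\frac{i\eps}2\,\frac{s^2}{\sinh^2s}\;.
\]
Now $R_aR_b\,g\,dy=u_au_b\,(g\sqrt\rho/u_1^2)\,ds$. We return to the variable
$y$ and write $F_0=r_ar_bg_0=\varphi_a\varphi_b\,(\coth y-1)$:
\[
R_aR_b\,g\simeq F_0+\frac{i\eps}2\Big((y^2F_0)'+(G_aG_b)'(\coth y-1)
-\frac{G_a'G_b'}{\sinh^2y}\Big).
\]
We integrate, rotate the explicit integrals onto the real axis, and integrate
the middle term by parts. The integral of $F_0$ is real, and so
\begin{equation}\label{eq:K}
-\frac{\Im\,\cI(a,b)}\eps=K(a,b)+o(1)\;,\qquad
K(a,b)=\frac12\int_0^\infty\frac{G_a'G_b'-G_aG_b}{\sinh^2y}\,dy\;.
\end{equation}
The kernel $K$ is continuous on $[0,1]^2\setminus\{(1,1)\}$.

To join the two cases we factor $K$. The function $G_1=y\cosh y-\sinh y$
satisfies $(G_1'/\sinh^2y)'=-G_1/\sinh^2y$. So $\beta=G_1'/G_1$ satisfies
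$(\beta/\sinh^2y)'=-(1+\beta^2)/\sinh^2y$, and
\[
\frac{G_a'G_b'-G_aG_b}{\sinh^2y}
=\frac{(\beta G_a-G_a')(\beta G_b-G_b')}{\sinh^2y}
+\Big(\frac{\beta G_aG_b}{\sinh^2y}\Big)' .
\]
The boundary terms vanish when $a+b<2$. With the Langevin function
$\Lambda(y)=\coth y-1/y$ we have $G_a=y\,\varphi_a\Lambda(ay)/a$, and we
obtain
\begin{equation}\label{eq:psi}
K(a,b)=\frac12\int_0^\infty\psi_a\psi_b\,dy\;,\qquad
\psi_a=y\Big(\frac{G_a}{G_1}-r_a\Big)
=y\,r_a\Big(\frac{\Lambda(ay)}{a\Lambda(y)}-1\Big).
\end{equation}
Let $a\geq\frac12$. As $0<\Lambda'(y)<y^{-2}$, we have
$\psi_a=\frac{1-a}a\,y\,r_a\,(1+O(1/y))$ for $y\geq1$, and $\psi_a=O(1-a)$ for
$y\leq1$. Therefore, as $\Delta\to0$:
\begin{equation}\label{eq:Kcorner}
K(a,b)\sim\frac{(1-a)(1-b)}{(2-a-b)^3}\sim\frac{2D_aD_b}{\Delta^3}\;.
\end{equation}
In particular $|K|\leq C/\Delta$ everywhere. Any sequence of data
$(\nu,N,m,n)$ with $N\to\infty$ has a subsequence falling in one of our two
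cases. From \eqref{eq:EI}, \eqref{eq:corner}, \eqref{eq:K} and
\eqref{eq:Kcorner} we thus conclude:

\begin{theorem}\label{thm:entries}
As $N\to\infty$, uniformly in $\nu\geq-\frac12$ and $1\leq m,n\leq N-1$, the
entries of $E=T^2-I$ are
\begin{equation}\label{eq:entries}
E_{mn}=(-1)^{m+n}\,\frac{2\eps}\pi\sqrt{\mu_m\mu_n}
\left(K(a_m,a_n)\,\vartheta\Big(\frac{\Omega(D_m+D_n)}2\Big)
+\frac{o(1)}{D_m+D_n}\right),
\end{equation}
with the notations \eqref{eq:notations}, \eqref{eq:corner} and \eqref{eq:K}.
In particular, by \eqref{eq:edge}, for fixed $k,l\geq1$:
\begin{equation}\label{eq:last}
E_{N-k,N-l}=(-1)^{k+l}\,\frac{2\eps}\pi
\Big(\frac{kl}{(k+l)^3}\,\vartheta\big(\pi(k+l)\big)+o(1)\Big).
\end{equation}
\end{theorem}

\section{The limiting kernel and an inequality of Hilbert's type}
\label{sec:kernel}

The homogeneous kernel $st/(s+t)^3$ has norm $B(\frac32,\frac32)=\frac\pi8$ on
$L^2(0,\infty)$. By \eqref{eq:Kcorner} it describes $K$ near $(1,1)$. We have
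to show that the rest of the square does not increase the norm. Let us put
\begin{equation}
L(y)=y\coth y-1\;,\qquad
e_\alpha(y)=\sqrt{L'(y)}\;\alpha L(y)\,e^{-\alpha L(y)}\;,\qquad
M(\alpha)=\frac{e^{-\alpha}}{1-\alpha}\;.
\end{equation}
The function $L=y\Lambda$ is an increasing bijection of $(0,\infty)$.

\begin{lemma}\label{lem:psi}
One has $\psi_a\geq0$ on $(0,\infty)$, and, with $\alpha=1-a$:
\begin{equation}
\psi_a\leq\frac{M(\alpha)}a\,e_\alpha\quad(\tfrac12\leq a<1),\qquad\qquad
\psi_a\leq\frac83\,D_a\,M(\tfrac12)\,e_{1/2}\quad(0\leq a\leq\tfrac12).
\end{equation}
\end{lemma}

Indeed $G_a=\int_0^yr_a\,dG_1$, so that
$\psi_a=(y/G_1)\int_0^y(-r_a')G_1\,dt$. By \eqref{eq:rprime} the function
$-r_a'/D_a$ is positive and increases with $a$. So the same is true of
$\psi_a/D_a$, and the second inequality follows from the first. For the first,
the concavity of $\log\sinh$ gives
$r_a\leq a^{-1}e^{-\alpha y\coth y}=M(\alpha)e^{-\alpha L}$, and the concavity
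of $\Lambda$ gives
\[
\frac{\Lambda(ay)}{a\Lambda(y)}-1
\leq\frac\alpha a\Big(1-\frac{y\Lambda'}\Lambda\Big).
\]
It remains to use $y\,(1-y\Lambda'/\Lambda)\leq L\sqrt{L'}$. This inequality
and the concavity of $\Lambda$ are verified in the appendix.

When the squares of these bounds are integrated against $a^2da$, there appears
the following measure on $[0,\frac12]$:
\begin{equation}\label{eq:sigma}
d\sigma=M(\alpha)^2\,d\alpha+\sigma_0\,\delta_{1/2}\;,\qquad
\sigma_0=\frac{64}9\cdot\frac4e\int_0^{1/2}a^2(1-a^2)^2\,da<0.32\;.
\end{equation}
(The last integral is $\frac1{24}-\frac1{80}+\frac1{896}$.)

\begin{proposition}\label{prop:hilbert}
The kernel $\int e_\alpha(y_1)e_\alpha(y_2)\,d\sigma(\alpha)$ defines an
operator of norm at most $\frac\pi4$ on $L^2(0,\infty;dy)$.
\end{proposition}

We make the unitary change of variable $t=L(y)$. For a real
$f\in L^2(0,\infty;dt)$ let
$\Psi(\alpha)=\sqrt\alpha\int_0^\infty\alpha t\,e^{-\alpha t}f(t)\,dt$. We
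must prove that $\int\Psi^2\,d\sigma/\alpha\leq\frac\pi4\|f\|^2$. The map
$\sqrt tf\mapsto\Psi$ is a multiplicative convolution (composed with
$t\mapsto1/t$). Its Mellin multiplier has squared modulus
\[
|\Gamma(\tfrac32+i\tau)|^2=\frac\pi4\;\frac{1+4\tau^2}{\cosh\pi\tau}\;.
\]
The Taylor series of $\cosh$ shows that
$(1+4\tau^2)(1+0.9\,\tau^2)\leq\cosh\pi\tau$. So Plancherel's theorem gives an
inequality with a remainder term:
\begin{equation}\label{eq:remainder}
\int_0^\infty\Big(\frac{\Psi^2}\alpha+0.9\,\alpha\dot\Psi^2\Big)d\alpha
\leq\frac\pi4\|f\|^2\qquad\Big(\dot\Psi=\frac{d\Psi}{d\alpha}\Big).
\end{equation}
The part of this integral over $(\frac12,\infty)$ is at least
$\sqrt{0.9}\,\Psi(\frac12)^2\geq0.94\,\Psi(\frac12)^2$.

On $(0,\frac12)$ we have $M^2-1\leq2\alpha^2$. Indeed
$M^2=\exp(2\sum_{k\geq2}\alpha^k/k)$ has non-negative Taylor coefficients, so
$(M^2-1)/\alpha^2$ is increasing, and its value at $\frac12$ is
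$4(\frac4e-1)<2$. Next,
\[
2.4\,\alpha\Psi^2=\frac d{d\alpha}\big(1.2\,\alpha^2\Psi^2\big)
-2.4\,\alpha^2\Psi\dot\Psi
\leq\frac d{d\alpha}\big(1.2\,\alpha^2\Psi^2\big)
+0.9\,\alpha\dot\Psi^2+1.6\,\alpha^3\Psi^2 ,
\]
and $1.6\,\alpha^3\leq0.4\,\alpha$. As $\Psi$ is bounded, it follows that
\[
\int_0^{1/2}(M^2-1)\frac{\Psi^2}\alpha\,d\alpha
\leq\int_0^{1/2}2\alpha\Psi^2\,d\alpha
\leq0.3\,\Psi(\tfrac12)^2+0.9\int_0^{1/2}\alpha\dot\Psi^2\,d\alpha\;.
\]
The atom of $\sigma$ contributes
$2\sigma_0\Psi(\frac12)^2\leq0.64\,\Psi(\frac12)^2$. As $0.3+0.64=0.94$, we
see that $\int\Psi^2d\sigma/\alpha$ is at most the left side of
\eqref{eq:remainder}. The proposition is proven.

\section{The norm of the defect and the determinant}
\label{sec:norm}

The signs in \eqref{eq:entries} are removed by a unitary conjugation. Let us
dispose of the error term. By \eqref{eq:cells}, and because
$D_b^{-1/2}(D_m+D_b)^{-1}$ increases with $b$:
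\[
\sum_{n<N}\frac{\mu_n}{\sqrt{D_n}\,(D_m+D_n)}
\leq2\int_0^1\frac{b^2\,db}{\sqrt{D_b}\,(D_m+D_b)}
\leq\int_0^\infty\frac{dt}{\sqrt t\,(D_m+t)}=\frac\pi{\sqrt{D_m}}\;.
\]
By the Schur test the matrix $\sqrt{\mu_m\mu_n}/(D_m+D_n)$ has norm at most
$\pi$. So the error term contributes $o(|\eps|)$ to $\|E\|$.

The main term has non-negative entries (apart from the factor $\eps$), so its
norm can only increase if $\vartheta$ is replaced by $1$. By \eqref{eq:psi} it
then becomes a Gram matrix. Hence
\begin{equation}\label{eq:gram}
\|E\|\leq\frac{|\eps|}\pi\,\|P_N\|+o(|\eps|)\;,
\end{equation}
where $P_N$ is the operator on $L^2(0,\infty;dy)$ with kernel
$\sum_{m<N}\mu_m\psi_{a_m}(y_1)\psi_{a_m}(y_2)$. By Lemma \ref{lem:psi} this
kernel is non-negative and at most
$\int e_\alpha(y_1)e_\alpha(y_2)\,d\sigma_N(\alpha)$, with
\[
\sigma_N=\sum_{\frac12\leq a_m<1}\frac{\mu_mM(\alpha_m)^2}{a_m^2}\,
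\delta_{\alpha_m}
+\frac{64}9\cdot\frac4e\Big(\sum_{a_m<\frac12}\mu_mD_m^2\Big)\delta_{1/2}\;.
\]
By Lemma \ref{lem:zeros}, $\sigma_N$ converges weakly to $\sigma$. The
limiting operator is not compact, so we need something more precise. Let
$\cL_N(t)=\int\alpha^2e^{-\alpha t}d\sigma_N$ and
$\cL(t)=\int\alpha^2e^{-\alpha t}d\sigma$. We claim that
\begin{equation}\label{eq:laplace}
\cL_N(t)\leq(1+o(1))\,\cL(t)\qquad\text{uniformly for }t>0 .
\end{equation}
For $t$ in a bounded interval this follows from the weak convergence. As
$t\to\infty$ we have $\cL(t)\sim2t^{-3}$. Let $\delta>0$ be small. The atoms
of $\sigma_N$ with $\alpha>\delta$ contribute $O(e^{-\delta t})$ to
$\cL_N(t)$. By \eqref{eq:edge} the others contribute at most
$(1+C\delta)\,h^3\sum_{k\geq1}k^2e^{-(1-C\delta)kht}$. This is at most
$(1+C\delta)\,2t^{-3}$, because by \eqref{eq:lazarevic} below
\[
\sum_{k\geq1}k^2e^{-kx}=\frac{\cosh(x/2)}{4\sinh^3(x/2)}\leq\frac2{x^3}\;.
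\]
So $\cL_N(t)\leq(1+C\delta)\cL(t)$ for all $t$ beyond a bound depending only
on $\delta$, and \eqref{eq:laplace} is proven.

We apply \eqref{eq:laplace} with $t=L(y_1)+L(y_2)$. The kernel of $P_N$ is
then pointwise at most $1+o(1)$ times the kernel of Proposition
\ref{prop:hilbert}. So $\|P_N\|\leq\frac\pi4+o(1)$, and \eqref{eq:gram} gives
$\|E\|\leq(\frac14+o(1))|\eps|$.

In the other direction, \eqref{eq:last} shows that $\liminf\|E\|/|\eps|$ is at
least $\frac2\pi$ times the norm of any finite section of the matrix
$\vartheta(\pi(k+l))\,kl/(k+l)^3$. We test this matrix on the vectors
$(f(k/A))_{k\geq1}$, with $f$ continuous and compactly supported in
$(0,\infty)$, and we let $A\to\infty$. The factor $\vartheta$ tends to $1$ and
the sums become integrals. So the supremum of the norms of the sections is at
least the norm $\frac\pi8$ of $st/(s+t)^3$. The two bounds agree, and we have
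reached our goal:

\begin{theorem}\label{thm:main}
Let $T$ be the discrete Hankel transform \eqref{eq:T} of order $\nu$, built on
the zeros $j_1,\dots,j_N$ of $J_\nu$. As $N\to\infty$, uniformly in
$\nu\geq-\frac12$:
\begin{equation}
\|T^2-I\|=\Big(\frac14+o(1)\Big)\,
\frac{|\nu^2-\frac14|}{(j_N^2-\nu^2+\frac14)^{3/2}}\;.
\end{equation}
In particular there is an absolute constant $N_0$ such that, for $N\geq N_0$,
the matrix $T$ is invertible for every $\nu\geq-\frac12$ and is orthogonal
only for $\nu=\pm\frac12$.
\end{theorem}

By \eqref{eq:sumint} the same quantity is the largest relative error of the
quadrature
\[
\int_0^1|f(x)|^2\,x\,dx\approx
\sum_{k<N}\frac{2\,|f(j_k/S)|^2}{S^2J'(j_k)^2}
\]
on the span of the functions $J(j_mx)$, $m<N$. And as $T$ is symmetric, we
also have $\|T^{-1}-T\|=(\frac14+o(1))|\eps|$. This is the error committed in
using $T$ as its own inverse.

Let us make $\eps$ explicit in two situations. For fixed $\nu$ we have
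$\kappa\sim\pi N$. To find the worst order, we sum \eqref{eq:cells} and use
$j_m^2>|\lambda|$. This gives $\frac13\geq\pi|\eps|N(1+o(1))$. On the other
hand, for fixed $N$ and $\nu\to\infty$ one has
$j_N=\nu+t_N(\nu/2)^{1/3}+o(\nu^{1/3})$, where $-t_N$ is the $N$-th zero of
the Airy function \cite{olver}. So $\eps$ tends to $\frac12t_N^{-3/2}$, and
$t_N^{3/2}\sim\frac32\pi N$. Hence $\sup_\nu|\eps|\sim1/(3\pi N)$.

Finally we consider the determinant. By \eqref{eq:edge} we have
$\sum_m\mu_m/\alpha_m\sim\log N$. For any fixed $\delta>0$ the terms with
$\alpha_m>\delta$ or $N-m<1/\delta$ contribute a bounded amount to this sum.
Since $K(a_m,a_m)\sim1/(8\alpha_m)$ as $\alpha_m\to0$, Theorem
\ref{thm:entries} gives $\operatorname{Tr}E=(\frac1{4\pi}+o(1))\,\eps\log N$.
It also gives
$\operatorname{Tr}E^2\leq C\eps^2(\sum_m\mu_m/D_m)^2=o(|\eps|)$. And
$2\log|\det T|=\operatorname{Tr}E+O(\operatorname{Tr}E^2)$. We collect these
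results:

\begin{theorem}\label{thm:cor}
As $N\to\infty$:
\begin{subequations}
\begin{align}
\|T^2-I\|&\sim\frac{|\nu^2-\frac14|}{4\pi^3N^3}
&&\text{for fixed }\nu\neq\pm\tfrac12\,,\\
\sup_{\nu\geq-1/2}\|T^2-I\|&\sim\frac1{12\pi N}\;,\\
\log|\det T|&=\Big(\frac1{8\pi}+o(1)\Big)
\frac{(\nu^2-\frac14)\log N}{(j_N^2-\nu^2+\frac14)^{3/2}}
&&\text{uniformly in }\nu\geq-\tfrac12\,.
\end{align}
\end{subequations}
\end{theorem}

\section{Appendix: an inequality for the Langevin function}

We have used the classical inequality of Lazarevi\'c:
\begin{equation}\label{eq:lazarevic}
y^3\cosh y\leq\sinh^3y\qquad(y>0).
\end{equation}
It holds because $\sinh y\,(\cosh y)^{-1/3}$ has the derivative
$\frac23(\cosh y)^{2/3}+\frac13(\cosh y)^{-4/3}$, which is at least $1$. As
$\Lambda''=2\cosh y/\sinh^3y-2/y^3$, it expresses the concavity of $\Lambda$.

There remains the inequality needed for Lemma \ref{lem:psi}. We shall prove
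\begin{equation}\label{eq:langevin}
y\Big(1-\frac{y\Lambda'}\Lambda\Big)\leq LL'\leq L\sqrt{L'}\;.
\end{equation}
Let $d=y^2\Lambda'=1-y^2/\sinh^2y$, which lies in $(0,1)$. Then
$y^2=L^2+2L+d$ and $L'=(L+d)/y$. So $L'\leq1$, which is the second inequality.
The left side of \eqref{eq:langevin} is $y(L-d)/L$. So the first inequality is
$y^2(L-d)\leq L^2(L+d)$, which after substitution of $y^2$ becomes
\begin{equation}\label{eq:final}
2(1-d)L^2\leq dL+d^2 .
\end{equation}
Let $t=\sinh y/y>1$. The product formula for $\sinh$ and the partial fraction
expansion of $\coth$ give
\[
\frac d{\sqrt{1-d}}=t-\frac1t\geq2\log t
=2\sum_{k\geq1}\log\Big(1+\frac{y^2}{\pi^2k^2}\Big)
\geq\sum_{k\geq1}\frac{2y^2}{y^2+\pi^2k^2}=L\;.
\]
Thus $d^2\geq(1-d)L^2$ and $dL\geq\sqrt{1-d}\,L^2\geq(1-d)L^2$. Adding the two
gives \eqref{eq:final}.

\end{document}
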